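# Sign changes and sharp bounds for symplectic fillings of lens spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let X be a minimal symplectic filling of (L(p,q), ξ) with |π₁(X)| = d. Aceto, McCoy and Park proved that b₂(X) < p/d². We prove that b₂(X) < p/d^{s+2}, where s is the number of sign changes of ξ, and we find the optimal leading constant for every s. For virtually overtwisted ξ we prove b₂(X) ≤ (p/d² − 1)/(2d+1). This is attained for all d, b₂ ≥ 1, and we classify the cases of equality. We also prove a sharp gap theorem and a sharp strengthening of the Fibonacci bound, and we extend the original inequality to all planar contact rational homology spheres.

## 1. Introduction

Write p/q = [a₁,…,aₙ] for the Hirzebruch–Jung expansion, with all aᵢ ≥ 2. Except in Theorem E and its proof, X is a minimal symplectic filling of (L(p,q), ξ), and

$$b=b_2(X),\qquad d=|\pi_1(X)|.$$

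### Previous results

Lisca [L] classified the fillings when ξ is universally tight. Etnyre–Roy [ER] and Christian–Li [CL] reduced the virtually overtwisted case to Lisca's. Fossati [F] proved b ≤ n, and obtained a further bound by applying this to the universal cover of X.

The best bounds on b in terms of (p,d) or (n,d) that I know are due to Aceto, McCoy and Park.

* [AMP, Theorem 1.1]: d² divides p, and b ≤ p/d² − 1. If ξ is virtually overtwisted, then b ≤ p/d² − 2.
* [AMP, Theorem 1.3]: if d ≥ F_{ℓ+2}, then b ≤ n − ℓ. Here the Fᵢ are the Fibonacci numbers, with F₁ = F₂ = 1.

More recent work, such as [Fu] and [GS], concerns the minimum of b₂ and the realisation of fillings as Milnor fibres.

### New results

By Giroux [G] and Honda [H], tight contact structures on L(p,q) correspond to Legendrian surgeries on a chain of n unknots, the i-th of which is stabilised aᵢ − 2 times. We orient the chain as usual, so that ξ is universally tight exactly when all stabilisations have the same sign.

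List the signs of the stabilisations, component by component along the chain. Define **s = s(ξ)** to be the least number of sign changes in this word, where signs may be reordered within each component. Thus s = 0 if and only if ξ is universally tight. Put

$$t=\lceil s/2\rceil .$$

Define constants by

$$\gamma_1=1,\quad \gamma_2=2,\quad \gamma_{i+2}=3\gamma_i,\qquad c_{2i-1}=2\gamma_i,\quad c_{2i}=\gamma_i .$$

So (c₁, c₂, …) = (2, 1, 4, 2, 6, 3, 12, 6, …).

**Theorem A.** *Every minimal filling satisfies*

$$b<\frac{p}{d^{\,s+2}}.$$

*More precisely, if s ≥ 1, then b ≥ t and*

$$p>c_s\,(b+1-t)\,d^{\,s+2}. \tag{1}$$

*The exponent and the constant in (1) are optimal for every s ≥ 1 and every b ≥ t. For each d ≥ 2 there is a filling with these values of s, b, d such that, as d → ∞,*

$$p=c_s(b+1-t)\,d^{s+2}+O(d^{s+1}).$$

Since d² divides p, the case s = 0 is the inequality of [AMP]. Each sign change gains a further factor of d. The auxiliary bound b ≥ t is a variant of [ER, Theorem 1.5].

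For the class of all virtually overtwisted structures we obtain the exact bound.

**Theorem B.** *If ξ is virtually overtwisted, then*

$$\frac p{d^2}\ \ge\ 1+\big((s-1)d^2+2d+1\big)\,b. \tag{2}$$

*In particular,*

$$b\le \frac{p/d^2-1}{2d+1}. \tag{3}$$

*For all d, b ≥ 1, exactly one Legendrian chain admits a filling with these invariants and equality in (3), up to reversing the chain and interchanging the two signs. Its lens space is*

$$L\big(d^2(1+(2d+1)b),\ d(1+(2d-1)b)-1\big).$$

* *For d = 1 the chain is (4,2,…,2), of length b, with one stabilisation of each sign.*
* *For d ≥ 2 the chain is (A₀, 2, A₁). Here A₀ expands d²/(d−1) and is stabilised negatively, while A₁ expands bd²/(bd(d−1)−1) and is stabilised positively.*

*Equality in (2) also occurs for s = 2 and all d ≥ 2, b ≥ 1.*

There is also an improvement that applies to universally tight structures.

**Theorem C.** *Let κ = d+1 for odd d, and κ = 2d+1 for even d. For any ξ, either b = p/d² − 1, or*

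$$1\le b\le \frac{p/d^2-1}{\kappa}.$$

*For all d, b ≥ 1, the last bound is attained by a filling of a universally tight structure.*

The first alternative is classified in [AMP, Proposition 1.2]. All other fillings therefore have d < p^{1/3}.

**Theorem D.** *If ℓ ≥ 1 and d ≥ F_{ℓ+2}, then b ≤ n − (t+1)ℓ. Equality occurs for all s ≥ 0, ℓ ≥ 1 and b ≥ t.*

Finally, the inequality of [AMP] holds well beyond lens spaces.

**Theorem E.** *Let X be a compact connected oriented smooth 4-manifold whose boundary is a rational homology sphere Y. Let d be the order of the image of H₁(Y) → H₁(X). Assume one of the following.*

1. *X is a minimal symplectic filling of a planar contact structure on Y. In this case d = |H₁(X)|.*
2. *X is negative definite with no class of square −1, and −Y bounds a smooth negative definite 4-manifold with torsion-free H₁.*

*Then d² divides |H₁(Y)|, and*

$$b_2(X)\le |H_1(Y)|/d^2-1.$$

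*Equality holds if and only if the intersection form of X is the negative of the type A root lattice of rank b₂(X).*

In the planar case, boundedness of b₂ was known [K], as was the case |H₁(Y)| = 1 ([O], [GGP]). In the smooth setting there are finiteness results [CP] and bounds in terms of plumbing graphs [F]. The condition on Y in case 2 holds for all connected sums of lens spaces.

The main tool for Theorems A–C is formula (7), which writes p as a sum of nonnegative terms attached to b+1 rational points on a line. It refines the determinant expansion in [AMP] and has the form of the classical expansion for a Stieltjes string of beads. Sign changes of ξ force the beads to be separated by integers, and this makes p large.

## 2. Results we use

**(F1) Universally tight fillings** ([L], and [AMP, Lemma 3.1] for π₁). Write p/(p−q) = [β₁,…,β_r]. Consider integer tuples α with 0 ≤ αᵢ ≤ βᵢ for which the sequence

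$$\eta_0=0,\qquad \eta_1=1,\qquad \eta_{i+1}=\alpha_i\eta_i-\eta_{i-1}$$

satisfies η₁,…,η_r > 0 and η_{r+1} = 0. Each such tuple gives a minimal filling of the universally tight structure, and every minimal filling is diffeomorphic to one of these. Its invariants are

$$b+1=\sum_i(\beta_i-\alpha_i),\qquad d=\gcd\{\eta_i:\beta_i>\alpha_i\}.$$

**(F2) Gluing** ([ER, Construction 1.20 and Theorem 1.22]; see also [CL]). Delete k ≥ 0 components from a Legendrian chain A. This writes

$$A=(A_0,e_1,A_1,\dots,e_k,A_k),$$

where the eⱼ are the deleted entries and the subchains Aⱼ may be empty. Choose a Stein filling Xⱼ for each Aⱼ, taking B⁴ when Aⱼ is empty.

Join the Xⱼ by k one-handles and attach k two-handles along the deleted components. The j-th attaching circle is a connected sum of cores of Heegaard solid tori in ∂X_{j−1} and ∂Xⱼ. The result is a Stein filling for A.

Conversely, every minimal filling for A is diffeomorphic to one obtained in this way, from a decomposition in which each Aⱼ has stabilisations of at most one sign.

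For the glued filling we have

$$b+1=\sum_{j=0}^k\big(b_2(X_j)+1\big),\qquad d=\gcd_j|\pi_1(X_j)|. \tag{4}$$

Indeed, the fundamental group of a Stein filling of a lens space is a quotient of that of its boundary, so it is finite cyclic. Each two-handle therefore raises b₂ by one. It also identifies a generator of H₁(X_{j−1}) with a generator of H₁(Xⱼ), which gives the formula for d.

**(F3) Building blocks** ([AMP, Proposition 1.2]). Let m ≥ 1 and 0 < λ < d, with gcd(λ,d) = 1. Let T(m,d,λ) be the chain of L(md², md(d−λ)−1). With all stabilisations positive, or all negative, this chain has a Stein filling with b₂ = m−1 and |π₁| = d.

## 3. A formula for p

Put

$$U(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad V(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}.$$

For a chain A = (a₁,…,aₙ) define

$$S(A)=U(1)V(a_1-2)U(1)\cdots V(a_n-2)U(1),\qquad S(\emptyset)=U(1).$$

Then

$$S(A,e,A')=S(A)\,V(e-2)\,S(A'). \tag{5}$$

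**Lemma 1.** *If A is the nonempty chain of p/q, then S(A) is the unique matrix in SL₂(ℤ) with second column (p, p−q)ᵀ and upper left entry in the open interval (0,p).*

*Proof.* The second column of S(∅) is (1,1)ᵀ, corresponding to (p,q) = (1,0). Prepending an entry a replaces (p,q) by (ap−q, p). It multiplies S on the left by U(1)V(a−2), which sends (p, p−q)ᵀ to (ap−q, ap−q−p)ᵀ. This gives the second column by induction.

Next, S(A) = MU(1) for a matrix M with positive first row. So the upper left entry lies in (0,p). The determinant condition fixes this entry modulo p, which gives uniqueness. ∎

For x ∈ ℚ with reduced denominator h > 0, define

$$E(x)=V(x)U(h^2)V(-x)=I+h^2\begin{pmatrix}1\\x\end{pmatrix}\begin{pmatrix}-x&1\end{pmatrix}.$$

For u ∈ ℤ we have V(u)E(x) = E(x+u)V(u).

**Lemma 2.** *Let X be a minimal filling of a universally tight structure with chain A, and let N = b+1. There are an integer w and rationals 0 ≤ x₁ ≤ … ≤ x_N ≤ w, whose denominators have greatest common divisor d, such that*

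$$S(A)=E(x_1)\cdots E(x_N)V(w).$$

*Proof.* For the empty chain and X = B⁴, take x₁ = w = 0. Otherwise use (F1), and put

$$R(a)=\begin{pmatrix}a&-1\\1&0\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

The matrix R(β₁)⋯R(β_r)J has second column (p, p−q)ᵀ. Its upper left entry is the numerator of [β₁,…,β_{r−1}], or 1 if r = 1, and so lies in (0,p). By Lemma 1 this matrix is S(A).

For 1 ≤ i ≤ r+1 write

$$P_i=R(\alpha_1)\cdots R(\alpha_{i-1})=\begin{pmatrix}\eta_i&-\eta_{i-1}\\ z_i&-z_{i-1}\end{pmatrix},\qquad z_0=-1,\quad z_1=0 .$$

Taking determinants gives η_{i−1}zᵢ − ηᵢz_{i−1} = 1. So the fractions zᵢ/ηᵢ, for 1 ≤ i ≤ r, are reduced and increase from 0. The case i = r+1 gives η_r = z_{r+1} = 1. Hence the last fraction is the integer w = z_r, and P_{r+1}J = V(w).

We have R(βᵢ) = U(βᵢ−αᵢ)R(αᵢ) and PᵢU(1)Pᵢ⁻¹ = E(zᵢ/ηᵢ). Therefore

$$S(A)=\Big(\prod_{i=1}^r P_iU(\beta_i-\alpha_i)P_i^{-1}\Big)P_{r+1}J=\Big(\prod_{i=1}^rE(z_i/\eta_i)^{\beta_i-\alpha_i}\Big)V(w).$$

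List zᵢ/ηᵢ with multiplicity βᵢ − αᵢ. The claims about N and d follow from (F1). ∎

We call the xᵢ *beads*. For the building blocks, Lemma 1 and a direct multiplication give

$$S(T(m,d,\lambda))=\begin{pmatrix}1+md(d-\lambda)&md^2\\1+m\lambda(d-\lambda)&1+md\lambda\end{pmatrix}=E(\lambda/d)^m\,V(1). \tag{6}$$

So for this block we may take m beads at λ/d and w = 1. The matrix is not upper triangular, so the block has at least one stabilisation.

Now let X be any minimal filling, decomposed as in the converse part of (F2). Apply Lemma 2 to each Xⱼ, obtaining Nⱼ = b₂(Xⱼ)+1 beads in an interval [0,wⱼ]. Translate them into the interval [uⱼ,vⱼ], where

$$u_0=0,\qquad v_j=u_j+w_j,\qquad u_j=v_{j-1}+e_j-2 .$$

Let x₁ ≤ … ≤ x_N be all the translated beads, listed piece by piece, and let hᵢ be the denominator of xᵢ. By (4),

$$N=b+1,\qquad d=\gcd(h_1,\dots,h_N).$$

**Proposition 3.** *With this notation,*

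$$p=\sum_{m\ge1}\ \sum_{i_1<\dots<i_m}h_{i_1}^2\cdots h_{i_m}^2\,(x_{i_2}-x_{i_1})\cdots(x_{i_m}-x_{i_{m-1}}). \tag{7}$$

*Every term is nonnegative.*

*Proof.* By (5), S(A) = E(x₁)⋯E(x_N)V(v_k). Write each E(xᵢ) as the identity plus a rank one matrix, expand the product, and take the upper right entry. The differences arise from (−x, 1)(1, x′)ᵀ = x′ − x. ∎

For example, the chain (4,2,4) with two rational balls has beads 1/2 and 3/2, and (7) reads 24 = 4 + 4 + 16.

The terms with one bead already give p ≥ d²(b+1). We denote the terms with two beads by

$$\tau(i,j)=h_i^2h_j^2(x_j-x_i).$$

Deleting every component of the chain gives the plumbing, which has b = n and d = 1. So (7) also holds for the *plumbing beads*

$$y_i=\sum_{j\le i}(a_j-2)\qquad(0\le i\le n),$$

all of which have denominator 1.

Returning to the decomposition of X, put ωⱼ = 1 if eⱼ = 2, and ωⱼ = 2 if eⱼ ≥ 3. Let Ω = ω₁ + … + ω_k.

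**Lemma 4.** *We have s ≤ Ω ≤ 2k, and hence t ≤ k ≤ b. If d ≥ 2, then the beads of Xⱼ lie in the open interval (uⱼ,vⱼ), and wⱼ ≥ 1.*

*Proof.* Each Aⱼ has stabilisations of at most one sign. If it has none, insert a dummy sign at its place in the word. This cannot decrease the number of sign changes.

On the j-th deleted component, list first the signs agreeing with that of A_{j−1}. There are then at most two changes between A_{j−1} and Aⱼ, and at most one if eⱼ = 2. So s ≤ Ω. The inequality k ≤ b follows from (4).

If d ≥ 2, no bead is an integer, while uⱼ and vⱼ are integers. Each piece has at least one bead, so the last assertion follows. ∎

## 4. Proof of Theorem A

We use the following elementary facts:

$$\tfrac32\gamma_i\le\gamma_{i+1}\le2\gamma_i,\qquad i\le\gamma_i\le 2^{i-1},\qquad \gamma_{2r+1}=3^r .$$

**Lemma 5.** *Let d ≥ 2 and k ≥ 1 be integers, and let ω₁,…,ω_k ∈ {1,2}. Suppose λⱼ, ρⱼ ≥ 1 and λⱼ + ρⱼ ≥ d for 0 ≤ j ≤ k. Put*

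$$f_j=\begin{cases}\rho_{j-1}+\lambda_j&\text{if }\omega_j=1,\\ 1+(\rho_{j-1}+\lambda_j)/d&\text{if }\omega_j=2,\end{cases}\qquad \Phi=\prod_{j=1}^kf_j .$$

*Let ν be the number of j with ωⱼ = 1. Then:*

* *(a) Φ ≥ γ_k;*
* *(b) if ν ≥ 1, then Φ ≥ 2γ_k;*
* *(c) if ν ≥ 3, then Φ ≥ 4γ_{k−1}.*

*Proof.* If d = 2, every fⱼ is at least 2. Then Φ ≥ 2^k, which gives all three claims. Assume d ≥ 3.

The product Φ is nondecreasing in all variables and does not involve λ₀ or ρ_k. So we may assume that ρⱼ = d − λⱼ for all j, with λ₀ = d−1 and λ_k = 1. Then log Φ is a concave function of (λ₁,…,λ_{k−1}) ∈ [1,d−1]^{k−1}. Its minimum is attained at a vertex, so we may assume that every λⱼ is 1 or d−1.

Suppose the sequence λ₀,…,λ_k has r upward steps and m level steps. It then has r+1 downward steps, and k = 2r+1+m. The sum ρ_{j−1} + λⱼ equals 2 at a downward step, d at a level step, and 2d−2 at an upward step.

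Put δ = 1 + 2/d, and note that δ(3 − 2/d) ≥ 3. If all ωⱼ equal 2, then

$$\Phi=\delta^{r+1}(3-2/d)^r\,2^m\ \ge\ \delta\,3^r2^m\ \ge\ \delta\gamma_k .$$

Changing ωⱼ from 2 to 1 multiplies fⱼ by dz/(d+z), where z = ρ_{j−1} + λⱼ ≥ 2. This factor is at least 2/δ. So in general

$$\Phi\ge\delta\gamma_k(2/\delta)^\nu .$$

Since 2/δ ≥ 6/5, this gives (a) and (b). For ν ≥ 3 it gives Φ ≥ 2·(6/5)²·(3/2)·γ_{k−1} > 4γ_{k−1}. ∎

### Inequality (1) for d ≥ 2

Let s ≥ 1, so that k ≥ t ≥ 1. Choose one bead from each piece Xⱼ. Call it x̄ⱼ and let gⱼ ≥ d be its denominator. By Lemma 4, the numbers

$$\lambda_j=g_j(\bar x_j-u_j),\qquad \rho_j=g_j(v_j-\bar x_j)$$

are positive integers, and their sum is gⱼwⱼ ≥ d. With fⱼ as in Lemma 5,

$$g_{j-1}g_j(\bar x_j-\bar x_{j-1})=g_j\rho_{j-1}+g_{j-1}\lambda_j+(e_j-2)g_{j-1}g_j\ \ge\ d^{\omega_j}f_j .$$

The corresponding term of (7) is therefore

$$g_0g_k\prod_{j=1}^kg_{j-1}g_j(\bar x_j-\bar x_{j-1})\ \ge\ d^{\Omega+2}\Phi. \tag{8}$$

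Put i = k − t ≥ 0. We claim that

$$d^{\Omega-s}\Phi\ge(i+1)c_s. \tag{9}$$

Note that Ω − s ≥ 0 and (Ω − s) + ν = 2k − s.

If 2k = s, then i = 0 and c_s = γ_k, so (9) follows from Lemma 5(a). Otherwise Ω > s or ν ≥ 1, and Lemma 5 gives d^{Ω−s}Φ ≥ 2γ_k. There are three cases.

* Suppose i ≠ 1. Then γ_k ≥ (i+1)γ_t. This is an equality for i = 0 and i = 2, and each further step multiplies γ by at least 3/2. Since c_s ≤ 2γ_t, (9) follows.
* Suppose i = 1 and s is even. Then 2γ_k ≥ 2γ_t = 2c_s.
* Suppose i = 1 and s is odd. Then (Ω − s) + ν = 3, and we need d^{Ω−s}Φ ≥ 4γ_{k−1}. This follows from Lemma 5(c) if ν = 3, from (b) if ν = 2, and from (a) if ν ≤ 1.

This proves (9).

The number of ways to choose the beads x̄ⱼ is ∏Nⱼ ≥ 1 + ∑(Nⱼ − 1) = N − k. The one-bead terms of (7) are positive and have not been used. Hence

$$p>(N-k)(i+1)\,c_s\,d^{s+2}\ge(N-k+i)\,c_s\,d^{s+2}=(b+1-t)\,c_s\,d^{s+2}.$$

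### Inequality (1) for d = 1

Suppose r components of the chain are stabilised. Grouping equal signs within each component shows that s ≤ 2r − 1, so r ≥ t. Thus the n+1 plumbing beads take at least t+1 distinct integer values.

Split them into t+1 nonempty consecutive groups, of sizes m₀,…,m_t, keeping equal beads in the same group. Every term of (7) that uses at most one bead from each group is at least 1. So

$$p\ge\prod_{j=0}^t(1+m_j)-1\ge2^{t+1}+2^t(n-t)-1>2^t(n+1-t).$$

Since c_s ≤ 2^t and b ≤ n, inequality (1) follows.

### The bound b < p/d^{s+2}

For s = 0 this follows from p ≥ d²(b+1). For s ≥ 1 we have 1 ≤ t ≤ b and c_s ≥ t. So c_s(b+1−t) ≥ t(b+1−t) ≥ b, and (1) applies.

### Optimality

Fix s ≥ 1 and b ≥ t, and let d ≥ 2. Take k = t and Aⱼ = T(mⱼ,d,λⱼ), with the following choices:

* m₀ = b+1−t, and all other mⱼ equal 1;
* λⱼ = d−1 for even j < t, and λⱼ = 1 otherwise;
* all eⱼ equal 3, except that e₁ = 2 when s is odd.

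Stabilise the deleted components with eⱼ = 3 negatively. Stabilise all blocks positively, except that A₀ is stabilised negatively when s is odd. Every block has a stabilisation and no component carries both signs. So the sign word is unique, and it has exactly s changes.

By (F2), (F3) and (4), the glued filling has the prescribed b and d. Compute p from (7), using the beads given by (6).

There are b+1−t terms that use one bead from every block. For these, (8) is an equality, with Ω = s and ρⱼ = d − λⱼ. The steps of λ₀,…,λ_t alternate down, up, …, down, followed by one level step if t is even. Hence Φ = γ_t + O(1/d) for even s. For odd s the first factor is 2 instead of 1 + 2/d, so Φ = 2γ_t + O(1/d). In both cases Φ = c_s + O(1/d).

Beads in the same block coincide, so every other nonzero term uses at most t beads. Such a term is O(d^{2t}), and 2t ≤ s+1. The number of terms does not depend on d. Therefore p = c_s(b+1−t)d^{s+2} + O(d^{s+1}). ∎

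## 5. Proof of Theorem B

Here s ≥ 1, so b ≥ 1 by Lemma 4.

### The case d = 1

The plumbing beads satisfy yₙ − y₀ = σ, where σ ≥ s+1 is the total number of stabilisations. In (7), the pair (0,n) contributes σ. For each 0 < i < n, the pairs (0,i) and (i,n) together contribute σ. Hence

$$p\ge n+1+n\sigma\ge1+(s+2)b,$$

which is (2).

Suppose p = 1 + 3b. Then n = b and σ = 2, and all terms with three beads vanish. So the beads take only two values. This means that one entry aᵢ is 4 and the others are 2.

The pair terms then sum to 2i(n+1−i). This must equal 2n, so i ∈ {1,n}. Since s ≥ 1, the two stabilisations have opposite signs.

Conversely, the chain (4,2,…,2) of length b expands (3b+1)/b, and its plumbing attains equality.

### The inequality for d ≥ 2

Put u = v₀ and v = u_k. By Lemma 4 we have x₁ < u ≤ v < x_N, and

$$v-u=\sum_{j=1}^k(e_j-2)+\sum_{j=1}^{k-1}w_j\ge\sum_{j=1}^k(e_j-1)-1\ge\Omega-1\ge s-1 .$$

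Let G = 2d³ + (s−1)d⁴. A nonintegral bead with denominator h is at distance at least 1/h from every integer. So whenever xᵢ < u and xⱼ > v,

$$\tau(i,j)\ge h_i^2h_j^2\Big(\frac1{h_i}+s-1+\frac1{h_j}\Big)\ge G .$$

In particular τ(1,N) ≥ G.

We also have τ(1,i) + τ(i,N) ≥ G for every 1 < i < N. If xᵢ < u or xᵢ > v, one of the two terms suffices. Otherwise

$$\tau(1,i)+\tau(i,N)\ge\big(d^3+d^4(x_i-u)\big)+\big(d^4(v-x_i)+d^3\big)\ge G .$$

Adding the one-bead terms gives p ≥ Nd² + (N−1)G. This is (2), and (3) follows.

### Equality for d ≥ 2

Suppose equality holds in (3). Then s = 1, every hᵢ equals d, τ(1,N) = 2d³, and all terms with three beads vanish.

So the beads take exactly two values. Beads of different pieces are distinct by Lemma 4, so k = 1. From x_N − x₁ = 2/d we get

$$u=v,\qquad e_1=2,\qquad x_1=u-1/d,\qquad x_N=u+1/d .$$

The pair terms sum to 2d³N₀N₁. Thus N₀N₁ = N − 1 = N₀ + N₁ − 1, so one of N₀, N₁ is 1. After reversing the chain if necessary, N₀ = 1 and N₁ = b.

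The second column of S(A₀) = E(w₀ − 1/d)V(w₀) is (d², d²w₀ − d + 1)ᵀ. By Lemma 1 its second entry is smaller than its first, so w₀ = 1. Hence A₀ = T(1,d,d−1).

The second column of S(A₁) = E(1/d)^b V(w₁) is (bd², bd+1)ᵀ. Hence A₁ = T(b,d,1). These are the chains in the statement, and their signs are opposite because s = 1.

Conversely, glue the fillings (F3) of these two blocks with e₁ = 2 and opposite signs. By (4), the result has invariants b and d. By (5) and (6), the second column of S(A) is

$$V(1-\tfrac1d)\,U(d^2)\,V(\tfrac2d)\,U(bd^2)\begin{pmatrix}0\\1\end{pmatrix}=\begin{pmatrix}p\\(1-\frac1d)p+2bd+1\end{pmatrix},$$

where p = d²(1 + (2d+1)b). So equality holds in (3), and

$$q=p/d-2bd-1=d(1+(2d-1)b)-1.$$

Finally, take the same two blocks stabilised positively, and e₁ = 3 stabilised negatively. Then s = 2, and (7) gives p = d² + bd² + bd⁴(1 + 2/d). This is equality in (2). ∎

## 6. Proofs of Theorems C and D

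**Proof of Theorem C.** If all beads coincide, their common denominator is d, and (7) gives p = (b+1)d².

Otherwise b ≥ 1, and there are at least N − 1 pairs of unequal beads. Write such a pair in lowest terms as z/(da) < z′/(da′). Its term in (7) is

$$d^3\,aa'(az'-a'z)\ \ge\ d^3 .$$

If d is even, then z and z′ are odd. In that case aa′(az′ − a′z) is even, so the term is at least 2d³. In both cases

$$p\ge Nd^2+(N-1)(\kappa-1)d^2=d^2(1+\kappa b).$$

It remains to show sharpness. For d = 1, take the plumbing on (3,2,…,2) of length b, which has p = 2b+1. For even d, take the chain of Theorem B with all stabilisations positive, and glue the same fillings.

For odd d ≥ 3, use (F1) with

$$(\eta_1,\dots,\eta_r)=(1,3,5,\dots,d,\,2,\,d,\dots,5,3,1).$$

The numbers αᵢ = (η_{i−1} + η_{i+1})/ηᵢ are integers. They equal 1 at the two places where ηᵢ = d, and are at least 2 elsewhere. Define β by adding 1 at the first of these places and b at the second. All βᵢ are at least 2, so β defines a lens space and α defines a filling with invariants b and d.

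By the proof of Lemma 2, there is one bead at some point x, and there are b beads at x + 1/(2d) + 1/(2d). All have denominator d. So p = (b+1)d² + bd³, as required. ∎

**Proof of Theorem D.** By (4), each |π₁(Xⱼ)| is a multiple of d ≥ F_{ℓ+2} ≥ 2. In particular no Aⱼ is empty. Let nⱼ be the length of Aⱼ, so that n = k + ∑nⱼ. Applying [AMP, Theorem 1.3] to each piece, and using (4) and Lemma 4, gives

$$n-b=\sum_{j=0}^k\big(n_j-b_2(X_j)\big)\ge(k+1)\ell\ge(t+1)\ell .$$

For sharpness let d = F_{ℓ+2}, and let n′ be the length of T(m,d,F_{ℓ+1}). By [AMP, Proposition 1.4], this chain has a filling with |π₁| = d and b₂ = n′ − ℓ. So n′ − ℓ ≤ m − 1 by [AMP, Theorem 1.1]. Applying [AMP, Theorem 1.3] to the filling (F3) gives the reverse inequality. Thus the filling (F3) has n′ − b₂ = ℓ.

Taking m = b+1 settles s = 0. For s ≥ 1, repeat the optimality construction of Section 4 with every λⱼ equal to F_{ℓ+1}. It has k = t and the prescribed s and b, and each piece contributes exactly ℓ to n − b. ∎

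## 7. Proof of Theorem E

Call a sublattice Λ ⊂ ℤ^M *primitive* if ℤ^M/Λ is torsion-free.

**Lemma 6.** *Let Λ be a primitive sublattice of rank m in the standard lattice ℤ^M, with no vector of norm 1. Then det Λ ≥ m+1. Equality holds if and only if Λ is the type A root lattice of rank m.*

*Proof.* The case m = 0 is trivial. Otherwise let the rows of an m × M matrix B be a basis of Λ. By the Cauchy–Binet formula, det Λ is the sum of the squares of the maximal minors of B.

Permute coordinates so that the first m columns form a nonsingular matrix B₀, and write B₀⁻¹B = (I | C). No row of C is zero. If one were, a standard basis vector would lie in Λ ⊗ ℚ, and hence in Λ by primitivity.

Up to sign, the maximal minors of B are det B₀ times the square minors of C of all sizes, including the empty minor. The empty minor and the nonzero entries of C give at least m+1 nonzero integer minors of B. So det Λ ≥ m+1.

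Suppose equality holds. Then det B₀ = ±1, and each row of C has exactly one nonzero entry, equal to ±1. All 2 × 2 minors of C vanish, so these entries lie in one column.

After changing signs, the rows of (I | C) therefore form a basis of Λ whose Gram matrix has 2 on the diagonal and 1 elsewhere. This is the type A root lattice. Conversely, that lattice has determinant m+1. ∎

Let Q be the intersection form on H₂(X)/Tors. We first recall the standard identity

$$|H_1(Y)|=d^2\,|\det Q|. \tag{10}$$

Since H₂(Y) = 0, the map H₂(X) → H₂(X,Y) is injective. Its cokernel is the kernel of H₁(Y) → H₁(X). Hence

$$\frac{|H_1(Y)|}{d}=|\det Q|\cdot\frac{|\operatorname{Tors}H_2(X,Y)|}{|\operatorname{Tors}H_2(X)|}.$$

By duality and universal coefficients, the last ratio equals |Tors H₁(X)| / |Tors H₁(X,Y)|. This is d, because H₁(X,Y) is the quotient of H₁(X) by a subgroup of order d. This proves (10).

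By (10) and Lemma 6, it suffices to realise −Q as a primitive sublattice of some ℤ^M with no vector of norm 1.

*Case 1.* By [W] and [NW], X is deformation equivalent to a Stein filling that is a Lefschetz fibration over the disc. Its fibre P is planar and its M vanishing cycles are homologically nontrivial in P.

By [GGP, Section 2 and Proposition 2.1], H₂(X) is the kernel of the map ℤ^M → H₁(P) sending the basis vectors to the vanishing cycles, and −Q is the restriction of the standard form. The kernel is primitive because H₁(P) is torsion-free. It contains no unit vector because no vanishing cycle is null-homologous.

*Case 2.* We argue as in [F, Section 2]. Let Z be the given filling of −Y, and let X̂ = X ∪ Z. This is a closed smooth negative definite manifold, so its intersection form is standard by Donaldson's theorem [D].

The cokernel of H₂(X) → H₂(X̂) embeds in H₂(X̂,X) ≅ H²(Z). This group is torsion-free because H₁(Z) is. So −Q embeds primitively in the standard lattice. It has no vector of norm 1 by hypothesis. ∎

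**Remark.** For d ≥ 2, Theorem B determines the least p for given (s,b,d) when s = 1 or 2. For s ≥ 3, Theorem A determines its leading term as d → ∞. I do not determine the lower order terms.
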